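# Survival probability of a mobile target surrounded by anomalously diffusing traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a target loses by moving in a one-dimensional Poisson sea of traps that perform continuous-time random walks (CTRWs). The traps have jump index $\nu$ and waiting-time index $\alpha$, and the target is a symmetric Lévy process of index $\beta$. We prove that the survival probabilities $P_s(t)$ of this target and $P_0(t)$ of an immobile one satisfy $\ln(P_0/P_s)\asymp t^\gamma$, and we find $\gamma$. The two have the same leading decay if and only if $\alpha/\nu>1/(1+\beta)$. When the traps are faster than the target, the usual confinement bound has the wrong exponent. For a Brownian target among Lévy flights, for instance, $\gamma=(\nu-1)/(2\nu-1)$, and we obtain the amplitude in closed form. For infinite mean waiting times there is a further regime, governed by traps that have stopped beside the target.

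## 1. Introduction

The chance that a particle avoids a sea of moving traps is the basic quantity in Smoluchowski's theory of diffusion-limited reactions. For a target at rest on the line, Franke and Majumdar [1] showed that

$$P_0(t)=\exp\big(-2\rho\,E[M(t)]\big),\tag{1}$$

where $\rho$ is the trap density and $M(t)$ is the maximum of one trap's displacement. They evaluated $E[M(t)]$ for CTRW traps, and asked whether the leading decay is unchanged when the target also performs a CTRW.

Earlier work on moving targets concerns diffusive or subdiffusive traps. Motion cannot help the target, a fact known as the Pascal principle [3–5]. Bray and Blythe [2] confined a Brownian target to a trap-free interval and showed that it loses at most a factor $\exp(-Ct^{1/3})$. Anton and Bray [6] studied this correction for a slow target, using the quadratic action of [3], a variational bound and numerics. Bounds on the displacement of a surviving target were proved in [10, 11]. For subdiffusive traps, Yuste and collaborators [7, 8] found the leading behaviour, including a transition to the Donsker–Varadhan law [9].

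Here the traps start from a Poisson process of density $\rho$. Each moves as an independent copy of $X(s)=S_{N(s)}$. The random walk $S$ has a symmetric continuous jump law $f$. The independent renewal process $N(s)$ counts the jump times $t_1<t_2<\dots$, with $t_0=0$ and waiting-time law $\psi$. We assume that, for small $k$ and $u$,

$$1-\hat f(k)\sim|ak|^\nu,\qquad 1-\tilde\psi(u)\sim(\mu u)^\alpha,\qquad 1<\nu\le2,\quad 0<\alpha\le1.\tag{2}$$

Thus $\alpha=1$ means that $\psi$ has finite mean $\mu$. With $\theta=\alpha/\nu$, the leading term found in [1] is

$$E[M(t)]\sim\frac{a\,(t/\mu)^\theta}{\Gamma(1+\theta)\sin(\pi/\nu)}.\tag{3}$$

The target $Y$ is an independent symmetric Lévy process with

$$E\,e^{ikY(s)}=e^{-s\Psi(k)},\qquad \Psi(k)\sim D|k|^\beta\quad(k\to0),\qquad 0<\beta\le2.\tag{4}$$

This covers Brownian motion, Lévy flights, and CTRWs with exponential waiting times. As in [1], the target dies when it meets or crosses a trap. We study

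$$R(t)=\ln\big(P_0(t)/P_s(t)\big).$$

Define

$$\chi=\frac{\beta}{2+\beta-\beta\theta},\qquad \gamma_1=1-\chi,\qquad \gamma_2=\frac{2+\nu-\alpha\beta}{2+\nu+2\beta},\tag{5}$$

$$w(x)=\frac{\sin(\pi\alpha/2)}{\pi}\,x^{\alpha/2-1}(1-x)^{-\alpha/2},\qquad I(c)=\int_0^1w(x)^c\,dx.\tag{6}$$

The function $w$ is a probability density, and $I(c)$ is a Beta integral. We have two main results.

**Theorem 1 (exponent).** *As $t\to\infty$, $R(t)$ lies between two positive multiples of $t^\gamma$, where*

$$\gamma=\begin{cases}1/(1+\beta),&\beta\theta\le1,\\ \gamma_1,&\beta\theta>1,\ \alpha=1,\\ \max(\gamma_1,\gamma_2),&\beta\theta>1,\ \alpha<1.\end{cases}$$

*In the second case, if $\gamma_2\ge\gamma_1$, we assume that $\psi$ has finite variance. With or without this assumption, $\ln P_s\sim\ln P_0$ if and only if $\theta>1/(1+\beta)$.*

**Theorem 2 (amplitude).** *(i) Let $\beta\theta>1$, and suppose that $\gamma_1>\gamma_2$ or that $\psi$ has finite variance. Then*

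$$R(t)\sim F_*\,I(\chi)\,\big(\rho bD^{2/\beta}\big)^{\chi}\,t^{\gamma_1},\qquad b=\frac{\theta\mu^\theta}{a\,\Gamma(1-\theta)\sin(\pi/\nu)}.\tag{7}$$

*The constant $F_*\in(0,\infty)$ depends only on $\beta$ and $\theta$ and is defined in section 3.1. For $\beta=2$,*

$$F_*=\frac1{2\sin\pi\chi}\left[\frac{8\,\Gamma(1-\theta)\cos(\pi\theta/2)}{\theta}\right]^{\chi}.\tag{8}$$

*(ii) Let $1/(1+\beta)<\theta<1/\beta$, and let $\lambda_\beta$ be the lowest Dirichlet eigenvalue of $(-d^2/dx^2)^{\beta/2}$ on a unit interval. Then*

$$R(t)\sim(1+\beta)\,I\Big(\frac\beta{1+\beta}\Big)\Big(\frac\rho\beta\Big)^{\beta/(1+\beta)}(\lambda_\beta Dt)^{1/(1+\beta)}.\tag{9}$$

*For $\theta<1/(1+\beta)$ the same formula holds with $I$ replaced by $1$.*

The exponents have a simple interpretation. Holding the target within distance $L$ costs $t/L^\beta$ in the logarithm of the probability. Slow traps add the cost $L$ of an empty interval. Fast traps notice the target's motion only when their path has two almost equal maxima, which reduces this cost to $L^{2-\beta\theta}$. Traps that have made their last jump add $L^{1+\nu/2}t^{-\alpha/2}$. Balancing each of these against $t/L^\beta$ gives the three exponents.

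Section 2 relates $R(t)$ to the near-maxima of one trap and derives an effective action with controlled errors. Section 3 proves the theorems and compares them with known cases. Section 4 concludes.

## 2. Derivation of the main results

Positive constants $c,C$ may change from line to line. We write $\operatorname{osc}(z;J)=\sup_Jz-\inf_Jz$, and omit $J$ when $J=[0,t]$.

### 2.1 Survival probability for general motion of the target

Fix a target path $z$ and a trap displacement $X$. The fatal starting points of the trap form an interval of length $\operatorname{osc}(X-z)$. The path therefore survives with probability $\exp[-\rho E\operatorname{osc}(X-z)]$. Put $M=M(t)$ and

$$W[z]=\sup_{[0,t]}(X+z)+\sup_{[0,t]}(X-z)-2M,\qquad \Delta[z]=E\,W[z].\tag{10}$$

Since $X$ and $-X$ have the same law, (1) gives

$$R(t)=-\ln E\,e^{-\rho\Delta[Y]}.\tag{11}$$

If $X(s)=M$, then for every time $u$,

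$$\big(|z(u)-z(s)|-[M-X(u)]\big)_+\le W[z]\le\operatorname{osc}z.\tag{12}$$

In particular $R\ge0$, which is the Pascal principle. The idea of estimating (10) near the time of the trap's maximum was used for diffusive traps in [10, 11].

### 2.2 Near-maxima of the discrete-time walk

Consider $S_0,\dots,S_n$, with maximum $M_n$ attained at the a.s. unique index $\iota$. By the Sparre Andersen theorem [12],

$$q_j=P(S_1<0,\dots,S_j<0)=\binom{2j}{j}4^{-j}\sim(\pi j)^{-1/2},\qquad \sum_{i=0}^jq_iq_{j-i}=1.$$

Stone's local limit theorem [13] says that $P(x<S_d\le x+1)$ equals the corresponding stable density up to $o(d^{-1/\nu})$, uniformly in $x$. Hence

$$P(|S_d|\le y)\le C(1+y)(1+d)^{-1/\nu}.\tag{13}$$

Put $p_0=\Gamma(1+1/\nu)/(\pi a)$. For $1\ll y\ll d^{1/\nu}$, the same theorem gives, uniformly in $|x|\le y$,

$$\varphi_d(x):=E(|x|-|S_d|)_+=\int_0^{|x|}P(|S_d|\le v)\,dv=d^{-1/\nu}\big(p_0x^2+o(y^2)\big).\tag{14}$$

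For a cut point $k$, let $l_k$ and $r_k$ be the locations of the maxima on $[0,k]$ and $[k,n]$. One of them is $\iota$. The next identity is a form of the Wiener–Hopf factorisation.

**Lemma 1.** *For $0\le i\le j\le n$,*

$$\sum_{k=i}^jP(l_k=i,\ r_k=j,\ S_j-S_i\in dx)=q_i\,q_{n-j}\,P(S_{j-i}\in dx).\tag{15}$$

*With two cuts $k\le k'$ and maxima at $i,j,j'$ on the three parts, the sum over $k\in[i,j]$ and $k'\in[j,j']$ is likewise $q_iq_{n-j'}P(S_{j-i}\in dx)P(S_{j'-j}\in dx')$.*

*Proof.* The event imposes independent conditions on four pieces of the walk. The outer pieces give $q_i$ and $q_{n-j}$. The piece on $[i,k]$ stays below its starting point, and the piece on $[k,j]$ stays below its endpoint. Exchanging these two pieces preserves their total increment and produces a walk of $j-i$ steps with its maximum at $j-k$. The sum over $k$ removes this constraint. With two cuts, do the same on $[i,j]$ and on $[j,j']$. ∎

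Let $\mathcal N_y=\{k:S_k\ge M_n-y\}$. A *$d$-triple* is a set of three points of $\mathcal N_y$ at mutual distances at least $d$.

**Lemma 2.** *The following hold uniformly in $n$, for $d\ge1$.*

*(a) $P(\operatorname{diam}\mathcal N_y\ge d)\le C(1+y)d^{-1/\nu}$.*

*(b) $P(\text{there is a }d\text{-triple})\le C(1+y)^2d^{-2/\nu}$.*

*(c) For $y\ge1$, $P(n\in\mathcal N_y)=P(M_n\le y)\le C\,[y^\nu/(n+1)]^{1/2}$. For large $y$ and $n\ge y^\nu$, the reverse bound holds with a constant $c$.*

*(d) For fixed $p\in(1,\nu)$ and $y\ge1$,*

$$P\big(\iota\le n-2d,\ \ \iota+k\notin\mathcal N_y\text{ for some }0\le k\le d\big)\le C\,(d^{1/\nu}/y)^{p-\nu/2}.$$

*Proof.* Put $h(j)=1/\max(j,d)$. By (13) and $\nu>1$,

$$\sum_{j\ge0}h(j)P(|S_j|\le y)\le C(1+y)d^{-1/\nu}.$$

Let $x_1$ and $x_3$ be the extreme points of $\mathcal N_y$.

(a) For $k\in[x_1,x_3]$, both $l_k$ and $r_k$ lie in $\mathcal N_y$. On the event in question, therefore,

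$$\sum_kh(r_k-l_k)\mathbf 1\{|S_{r_k}-S_{l_k}|\le y\}\ge1.$$

Take expectations using (15).

(b) Let $x_2$ be the point of $\mathcal N_y$ nearest the midpoint of $[x_1,x_3]$. If there is a $d$-triple, then $d_1=x_2-x_1$ and $d_2=x_3-x_2$ are both at least $d$. By symmetry assume $d_1\le d_2$. Sum $h(j-i)h(j'-j)$ over the cuts $k\in[x_1,x_2]$ and $k'\in[x_2,x_3]$. For these cuts all three maxima lie in $\mathcal N_y$.

If $d_2\le2d_1$, the sum is at least $d_1d_2/(d_1+d_2)^2\ge2/9$. Otherwise note that $\mathcal N_y$ misses $(x_2,x_3-d_1)$. The cuts $k'<x_3-d_1$ then have $j\le x_2$, and they contribute at least $(d_2-d_1)/(d_1+d_2)\ge1/3$. Take expectations using the two-cut identity.

(c) The equality follows by time reversal and symmetry. Choose $j\asymp y^\nu$ with $P(S_j<-y)\ge1/4$. By Harris's inequality for decreasing events of independent increments, the walk stays negative for $j$ steps and ends below $-y$ with probability at least $q_j/4$. Thus $q_{n+j}\ge\frac14q_jP(M_n\le y)$, which is the upper bound.

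For the lower bound choose an even $j\asymp y^\nu$, with $j\le n$ and $P(M_j>y)\le1/4$. Put $v=\sum_{i\le j/2}P(S_i=M_i\le y)$. The maximum of a $j$-step walk lies in its first half with probability at least $1/2$, so $q_{j/2}\,v\ge1/4$. Finally, $P(M_n\le y)\ge q_nv$.

(d) Given $\iota=n-n'$, the walk after its maximum is conditioned to stay negative for $n'\ge2d$ steps. Let $T$ be the first time that an unconditioned walk falls below $-y$. By the Markov property and (c), the conditional probability of $T\le d$ is at most

$$C\,E\big[|S_T|^{\nu/2};\ T\le d,\ S_1,\dots,S_T<0\big]\le Cy^{\nu/2-p}E\,\Xi^p,$$

where

$$\Xi=|S_1|+\sum_{2^j<d}\mathbf 1\{S_1,\dots,S_{2^j}<0\}\max_{2^j\le k\le2^{j+1}}|S_k-S_{2^j}|.$$

The two factors of each term are independent, and $\|\max_{k\le d}|S_k|\|_p\le Cd^{1/\nu}$. Minkowski's inequality gives $\|\Xi\|_p\le Cd^{1/\nu-1/(2p)}$, as required. ∎

### 2.3 Subordination

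From now on the walk has $N=N(t)$ steps.

#### 2.3.1 The trap's clock

By (2), $t_{\lfloor xm\rfloor}/m^{1/\alpha}$ converges in law to $\mu\sigma(x)$ as $m\to\infty$, where $Ee^{-u\sigma(x)}=e^{-xu^\alpha}$. Also, by subadditivity,

$$E\min(1,t_d/r)\le Cd\,r^{-\alpha}\qquad(r\ge1).\tag{16}$$

Given $N$, the first $N$ waiting times are exchangeable and independent of $S$. Any $d$ of them, selected using only $S$ and $N$, therefore have a sum with the same conditional law as $t_d$.

Put $g(r)=Eq_{N(r)}$ and $U(ds)=\sum_iq_iP(t_i\in ds)$. The decreasing function $g$ has Laplace transform $(1-\tilde\psi(u))^{1/2}/u$. By the Tauberian theorem [12],

$$g(r)\sim(r/\mu)^{-\alpha/2}/\Gamma(1-\alpha/2).\tag{17}$$

If $s/t\to x\in(0,1)$ and $1\ll h\ll t$, then

$$U\big((s,s+h)\big)\,g(t-s)\ge(1-o(1))\,w(x)\,h/t.\tag{18}$$

For $\alpha=1$ this follows from Blackwell's renewal theorem. Indeed, the terms with $i>(1+\varepsilon)s/\mu$ are exponentially small, and $q_i$ decreases in $i$.

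For $\alpha<1$, apply the Gnedenko–Stone local limit theorem to $t_i$ for $\varepsilon t^\alpha\le i\le t^\alpha/\varepsilon$, and then let $\varepsilon\to0$. The resulting density is that of $\int_0^\infty(\pi v)^{-1/2}P(\mu\sigma(v)\in ds)\,dv$. Its Laplace transform is $(\mu u)^{-\alpha/2}$, so it equals $\mu^{-\alpha/2}s^{\alpha/2-1}/\Gamma(\alpha/2)$. Together with (17) this gives (18).

The time $t_\iota$ of the maximum has law $U(ds)g(t-s)$. Since $\int w=1$, (18) also shows that the law of $t_\iota/t$ converges to $w$.

#### 2.3.2 Blocks

For a time scale $\tau$ with $1\ll\tau\ll t$, to be chosen later, put

$$L=(D\tau)^{1/\beta},\qquad m=\tau^\alpha,\qquad \zeta=L/\tau^\theta,\qquad \Lambda=L\zeta.$$

If $\beta\theta>1$, then $\zeta\to0$ and $\Lambda\to\infty$.

Fix $K$ and cut time into blocks starting at $s_j=jK\tau$. The paths

$$\xi_j(s)=[Y(s_j+\tau s)-Y(s_j)]/L,\qquad 0\le s\le K,$$

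are i.i.d. They converge in law, in the Skorokhod topology, to the stable process $\xi$ with $Ee^{ik\xi(s)}=e^{-s|k|^\beta}$.

We *steer* the target by requiring $Y(s_j)\,\xi_j(K)\le0$ in every block. By symmetry this costs at most a factor $2$ per block. It keeps $|Y(s_j)|$ below the largest increment over a single block. Steering and independence of the blocks, respectively, give

$$P\big(\sup_{[0,t]}|Y|\le2L\big)\ge e^{-C(1+t/\tau)},\qquad P\big(\operatorname{osc}(Y;[t/2,t])\le4L\big)\le Ce^{-ct/\tau}.\tag{19}$$

Write $Y^*(r)=\sup_{s\le r}|Y(s)|$. By (4), jumps larger than $L$ occur at rate $O(1/\tau)$, and the rest of the process has variance $O(L^2/\tau)$ per unit time. For fixed $A$, Doob's inequality gives

$$E\min(Y^*(r),AL)^2\le CL^2\min(1,r/\tau).\tag{20}$$

For $0<\delta\le1/2$ and a continuous function $\Phi\ge0$, define

$$H_t[z]=m^{1/\nu}\,E\sum_{\substack{0\le i<j\le N\\ \delta m\le j-i\le m/\delta}}\frac{p_0\,q_i\,q_{N-j}}{(j-i)^{1+1/\nu}}\;\Phi\Big(\frac{z(t_j)-z(t_i)}L\Big),\tag{21}$$

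$$B_\delta(dr)=p_0\int_\delta^{1/\delta}v^{-1-1/\nu}P(\mu\sigma(v)\in dr)\,dv,$$

$$V^{\delta,\Phi}_K(z)=\int_0^Kds\int_0^{K-s}B_\delta(dr)\,\Phi\big(z(s+r)-z(s)\big).$$

As $\delta\downarrow0$, $B_\delta$ increases to $b\,r^{-1-\theta}dr$, with $b$ as in (7). To check this, integrate both measures against $1-e^{-ur}$; each gives $(\mu u)^\theta/(a\sin(\pi/\nu))$.

**Lemma 3.** *For $\Phi\equiv1$, $H_t\le B_\delta(0,\infty)+o(1)$. For general $\Phi$, suppose that $s_j/t\to x\in(0,1)$ and that the rescaled path in block $j$ converges to $z$. Then the pairs of times inside that block contribute at least $w(x)V^{\delta,\Phi}_K(z)-o(1)$ to $(t/\tau)H_t$.*

*Proof.* The first claim follows from $\sum_iq_iq_{n-i}=1$.

By the renewal property, (21) is an integral over pairs of times $s<u\le t$ against

$$U(ds)\;m^{1/\nu}\sum_{\delta m\le d\le m/\delta}p_0\,d^{-1-1/\nu}P(s+t_d\in du)\;g(t-u).$$

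Multiply this measure by $t/\tau$ and use the coordinates $((s-s_j)/\tau,\,(u-s)/\tau)$. By (17), (18) and the convergence of $t_d/\tau$, the lower limit of its mass on any open rectangle is at least that of $w(x)\,ds\,B_\delta(dr)$. The same then holds for every open set.

The integrand converges continuously wherever $s$ and $s+r$ are continuity points of $z$, hence almost everywhere. Fatou's lemma for varying measures gives the claim. ∎

Now discard all pairs that are not inside a single block. The blocks are independent, so Skorokhod's representation and Fatou's lemma give, for every $c>0$,

$$\liminf_{t\to\infty}\Big(-\frac\tau t\ln E\,e^{-c(t/\tau)H_t[Y]}\Big)\ge-\frac1K\int_0^1\ln E\,e^{-c\,w(x)V^{\delta,\Phi}_K(\xi)}\,dx.\tag{22}$$

### 2.4 The effective action

When $\beta\theta>1$, put $d'=\lceil\zeta^{\nu/4}m\rceil$, so that $d'=o(m)$. If $y$ is a fixed multiple of $L$, Lemma 2(b) gives

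$$P(\text{there is a }d'\text{-triple})=O(\zeta^{3/2}).\tag{23}$$

When there is no $d'$-triple, every point of $\mathcal N_y$ is at distance less than $d'$ from one of its extreme points $x_1,x_3$. We call these two groups the left and right clusters.

**Proposition 4 (lower bound).** *The following hold uniformly in $z$.*

*(a) If $\beta\theta\le1$, $\delta=1/2$ and $\Phi(x)=\min((|x|-1)_+,1)$, then $\Delta[z]\ge cL\,H_t[z]$.*

*(b) If $\beta\theta>1$ and $\Phi(x)=\min(x^2,A^2)$, then $\Delta[z]\ge\Lambda\,(H_t[z]-o(1))$.*

*Proof.* Let $y=L$ in (a) and $y=AL$ in (b). Call a cut $k$ *active* if $\delta m\le r_k-l_k\le m/\delta$ and $|S_{r_k}-S_{l_k}|\le y$. Put

$$\Omega=\sum_{k\text{ active}}\frac1{r_k-l_k}.$$

Active cuts lie within $m/\delta$ of $\iota$, so $\Omega\le3\delta^{-2}$. By (12), every cut satisfies

$$\big(\min(|z(t_{r_k})-z(t_{l_k})|,y)-|S_{r_k}-S_{l_k}|\big)_+\le\min(W[z],y).$$

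Divide by $r_k-l_k$, sum over active cuts, and apply (15) conditionally on the clock. This gives

$$E\sum_{\delta m\le j-i\le m/\delta}\frac{q_iq_{N-j}}{j-i}\,\varphi_{j-i}\big(\min(|z(t_j)-z(t_i)|,y)\big)\le E\big[\Omega\min(W[z],y)\big].\tag{24}$$

In (a) we have $L\ge cm^{1/\nu}$, so $\varphi_d(L)\ge cL$ for $d\le2m$. The claim follows from the bound on $\Omega$.

In (b), the left side of (24) is $\Lambda(H_t[z]+o(1))$ by (14). Suppose there is no $d'$-triple and $\Omega>0$. Then $x_3-x_1\ge\delta m$, and each active cut has $l_k$ in the left cluster and $r_k$ in the right one. Consequently

$$\Omega\le\frac{x_3-x_1+1}{x_3-x_1-2d'}=1+o(1).$$

By (23), the right side of (24) is at most $(1+o(1))\Delta[z]+O(L\zeta^{3/2})$. The last term is $o(\Lambda)$. ∎

**Proposition 5 (upper bound).** *Let $\beta\theta>1$, $\Phi(x)=x^2$ and $y=4AL$. Let $Q$ be a law for the target under which $\sup_{[0,t]}|Y|\le y/2$. Suppose that for all intervals $J\subset[0,t]$ and all $x>0$,*

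$$Q\big(\operatorname{osc}(Y;J)>x\big)\le C_0\,P\big(4Y^*(|J|)>x\big).\tag{25}$$

*Then, with $C$ depending on $A$ and $C_0$ but not on $\delta$,*

$$E_Q\Delta[Y]\le\Lambda\big(E_QH_t[Y]+C\delta^{1-1/\nu}+o(1)\big)+CL^{1+\nu/2}t^{-\alpha/2}.\tag{26}$$

*If $\psi$ has finite variance, the last term can be omitted.*

*Proof.* Only indices in $\mathcal N_y$ affect the suprema in (10). Let $W'$ be (10) with the horizon $t$ replaced by $t_N$. Then

$$W-W'\le2\operatorname{osc}(Y;[t_N,t])\,\mathbf 1\{N\in\mathcal N_y\}.$$

By Lemma 2(c) and (17), the mean of the right side is $O(L^{1+\nu/2}t^{-\alpha/2})$. If $\psi$ has finite variance, $E(t-t_N)$ is bounded. Then (20) and (25) bound this mean by $C(1+L^2/\tau)=o(\Lambda)$.

Let $\operatorname{osc}_{i,d}$ be the oscillation of $Y$ over the intervals $[t_k,t_{k+1}]\cap[0,t_N]$ with $|k-i|\le d$. Suppose that an index $i$ and an event $\mathcal E$ depend only on $S$ and $N$, and that $P(\mathcal E\mid N)\le\epsilon$. Exchangeability and (25) give the first bound below, and (16) and (20) give the second:

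$$P(\mathcal E,\ \operatorname{osc}_{i,d}>x)\le C_0\,\epsilon\,P\big(4Y^*(t_{2d+1})>x\big),\qquad E\min\big(4Y^*(t_{2d+1}),y\big)^2\le\frac{CL^2(d+1)}m.\tag{27}$$

Here $Y^*$ refers to a free target, independent of the clock. We now bound $W'$ on three events that cover all possibilities.

*Case 1: there is a $d'$-triple.* Since $W'\le y$, the contribution is $o(\Lambda)$ by (23).

*Case 2: there is no $d'$-triple and $\operatorname{diam}\mathcal N_y\ge2\delta m$.* Let $i<j$ locate the maxima of the two clusters. Then $j-i\ge\delta m$ and

$$W'\le\big(|Y(t_j)-Y(t_i)|-|S_j-S_i|\big)_++2\operatorname{osc}_{i,d'}+2\operatorname{osc}_{j,d'}.$$

This case has probability $O(\zeta)$ given $N$, by Lemma 2(a). By (27), the last two terms contribute $O(\zeta L\sqrt{d'/m})=o(\Lambda)$.

Every cut $k\in[x_1+d',x_3-d']$ has $(l_k,r_k)=(i,j)$, and there are at least $(1-o(1))(j-i)$ such cuts. By (15), the first term therefore contributes at most

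$$(1+o(1))\,E\sum_{j-i\ge\delta m}\frac{q_iq_{N-j}}{j-i}\,\varphi_{j-i}\big(Y(t_j)-Y(t_i)\big)\le\Lambda\big(E_QH_t+C\delta^{1/\nu}+o(1)\big).$$

Here we used (14) for $j-i\le m/\delta$ and (13) for the remaining pairs. Note that $\delta^{1/\nu}\le\delta^{1-1/\nu}$.

*Case 3: $\operatorname{diam}\mathcal N_y<2\delta m$.* Put $G_d=\min_{|k-\iota|\ge d}(M-S_k)$. Summing over dyadic $d\le2\delta m$,

$$W'\le2\operatorname{osc}_{\iota,0}+2\sum_d(\operatorname{osc}_{\iota,2d}-G_d)_+.$$

Lemma 2(a) gives $P(G_d<x\mid N)\le C(1+x)d^{-1/\nu}$. By (27),

$$E(\operatorname{osc}_{\iota,2d}-G_d)_+=\int_0^yP(G_d<x<\operatorname{osc}_{\iota,2d})\,dx\le Cd^{-1/\nu}(1+L^2d/m).$$

The dyadic sum is at most $C(1+\delta^{1-1/\nu}\Lambda)$. Finally, $E\operatorname{osc}_{\iota,0}\le C(1+L^2/m)=o(\Lambda)$. ∎

## 3. Asymptotic survival probability

### 3.1 A free energy

Let $1/\beta<\theta<1$ and define

$$V_K(z)=\iint_{0<s<u<K}\frac{(z(u)-z(s))^2}{(u-s)^{1+\theta}}\,ds\,du,\qquad F_K(v)=-\ln E\,e^{-vV_K(\xi)}.$$

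Discarding the interaction between two adjacent intervals shows that $F_K$ is superadditive in $K$. Hence

$$F(v)=\lim_{K\to\infty}F_K(v)/K=\sup_KF_K(v)/K>0\qquad(v>0).$$

Self-similarity gives $F_K(v)=F_{Kv^\chi}(1)$. Thus $F(v)=F_*v^\chi$, where $F_*=F(1)$.

We use Royen's Gaussian correlation inequality [14] in the form proved in [15]: symmetric convex sets are positively correlated under any product of symmetric stable laws. (Sellke [16] applied the Gaussian inequality to self-attracting paths in the polaron problem.) Let $\mathcal A=\{\sup_{[0,K]}|\xi|\le A\}$. Let $V$ be any integral of squared increments against a nonnegative kernel. Then

$$E[e^{-V};\mathcal A]\ge E[e^{-V}]\,P(\mathcal A)\ge E[e^{-V}]\,e^{-C(1+K/A^\beta)}.\tag{28}$$

The first inequality follows by discretising time and integrating over the level sets of $V$, first for finite kernels and then by monotone convergence. The second follows by steering.

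As in (20), $E\min(\xi(r)^2,4A^2)\le C\min(r,1)$, so $E[V_K;\mathcal A]<\infty$. On $\mathcal A$ with $A=1$, $V_K$ exceeds the sum of its unit-interval parts by at most $CK$. Applying (28) to that sum shows that $F_*<\infty$.

**The case $\beta=2$.** Restrict the kernel to $\varepsilon\le u-s\le1/\varepsilon$. Extend $\xi$ by constants outside $[0,K]$, and let the integral run over all $s\in\mathbb R$. The resulting form is $2\langle\omega,G\omega\rangle$, where $\omega$ is white noise on $[0,K]$ and $G$ is the convolution operator with symbol

$$\hat G_\varepsilon(k)=2k^{-2}\int_\varepsilon^{1/\varepsilon}(1-\cos kr)\,r^{-1-\theta}dr.$$

This symbol is nonnegative, bounded and integrable. By Szegő's limit theorem [17], the free energy per unit length, $(2K)^{-1}\ln\det(1+4G)$, tends to $(4\pi)^{-1}\int\ln(1+4\hat G_\varepsilon)\,dk$.

It remains to undo the three modifications. Adding a nonnegative quadratic form raises a Gaussian free energy by at most the mean of that form. This follows from Jensen's inequality, because a quadratic tilt lowers the covariance. The extension outside $[0,K]$ thus changes the free energy by $O(1)$, and the lags below $\varepsilon$ change it by $O(K\varepsilon^{1-\theta})$. The lags above $1/\varepsilon$ contribute at most $CKA^2\varepsilon^\theta$ on $\mathcal A$. By (28) with $A=\varepsilon^{-\theta/4}$, they change it by $O(1+K\varepsilon^{\theta/2})$.

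Letting $K\to\infty$ and then $\varepsilon\to0$,

$$F_*=\frac1{2\pi}\int_0^\infty\ln\Big(1+\frac{8\,\Gamma(1-\theta)\cos(\pi\theta/2)}{\theta\,k^{2-\theta}}\Big)dk.$$

Since $\int_0^\infty\ln(1+k^{-1/\chi})\,dk=\pi/\sin\pi\chi$, this is (8).

### 3.2 Traps faster than the target

We prove Theorem 2(i). Choose $\tau$ so that $\rho\Lambda=t/\tau$, that is, $\tau=(t/\rho D^{2/\beta})^\chi$. Formula (7) is then equivalent to

$$\frac\tau tR(t)\longrightarrow\int_0^1F(bw(x))\,dx.\tag{29}$$

**Lower bound.** Combine (11), Proposition 4(b) and (22). Let $A\to\infty$ and $\delta\to0$, and then let $K\to\infty$ along powers of two. All three limits are monotone, and they give the lower bound in (29). This half holds whenever $\beta\theta>1$.

**Upper bound.** For any trial law $Q$, Jensen's inequality gives

$$R(t)\le\operatorname{Ent}(Q)+\rho E_Q\Delta[Y],\tag{30}$$

where $\operatorname{Ent}$ is the relative entropy with respect to the free target.

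Write $V_K^\delta$ for $V_K^{\delta,\Phi}$ with $\Phi(x)=x^2$, so that $V_K^\delta\le bV_K$. Fix $v_0>0$ and put $v(x)=\min(w(x),v_0)$. In block $j$, draw $\xi_j$ from its free law tilted by

$$\mathcal G_x=e^{-v(x)V_K^\delta}\,\mathbf 1_{\mathcal A},\qquad x=s_j/t.$$

Then reverse its sign if $Y(s_j)\xi_j(K)>0$. The last block may extend beyond $t$. This defines $Q$, and under it $\sup|Y|\le2AL$.

Given the past, the density of each block is at most $2\mathcal G_x/E\mathcal G_x$. For large $t$ this is bounded by a constant independent of $\delta$. An interval shorter than a block meets at most two blocks, which proves (25) for such intervals. For longer intervals, (25) holds because its left side vanishes for $x\ge y$, while $P(4Y^*(K\tau)>y)\ge c$.

Let $E_x$ denote expectation for $\xi$ tilted by $\mathcal G_x$. The law of $\sup|\xi|$ has no atoms, so the tilted block laws converge weakly. Hence

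$$\limsup\frac\tau t\operatorname{Ent}(Q)\le\frac1K\int_0^1\big[\ln2-\ln E\mathcal G_x-v(x)E_xV_K^\delta\big]dx.$$

To bound the energy, write $x^2=16A^2-(16A^2-x^2)_+$ for $|x|\le4A$. Apply the first part of Lemma 3 to the constant, and the second part to the remaining term. Since $\int w=1$, we obtain

$$\limsup E_QH_t\le\frac1K\int_0^1w(x)E_xV_K^\delta\,dx+16A^2\int\min(1,r/K)\,B_\delta(dr).$$

The last term is at most $CA^2K^{-\theta}$.

If $\gamma_1>\gamma_2$, then $L^{1+\nu/2}t^{-\alpha/2}=o(t/\tau)$. Under either hypothesis of Theorem 2(i), the last term of (26) can therefore be dropped. Moreover, (28) gives

$$-\ln E\mathcal G_x\le KF(bw(x))+C(1+K/A^\beta).$$

Tilting lowers the mean of $V_K^\delta$, so $E_xV_K^\delta\le bE[V_K\mid\mathcal A]<\infty$. Inserting these bounds in (30),

$$\limsup\frac\tau tR\le\int_0^1F(bw)\,dx+C\big(K^{-1}+A^{-\beta}+A^2K^{-\theta}\big)+C_{K,A}\int_0^1(w-v)\,dx+C_{K,A,v_0}\,\delta^{1-1/\nu}.$$

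Let $\delta\to0$, then $v_0\to\infty$, and finally $K\to\infty$ with $A=K^{\theta/4}$. This proves (29).

### 3.3 Traps that have stopped

Let $\alpha<1$, $\beta\theta>1$ and $\gamma_2\ge\gamma_1$. Choose $\tau=t^{1-\gamma_2}$. Then

$$L^{1+\nu/2}t^{-\alpha/2}\asymp t/\tau,\qquad \Lambda=O(t/\tau),\qquad L^\nu=o(t^\alpha).$$

Use the preceding trial law with $v=0$ and $K=A=1$. Equations (26) and (30) give $R\le Ct/\tau$.

For the lower bound, (2) implies that a waiting time exceeds $t$ with probability at least $ct^{-\alpha}$. Hence

$$P(t_N\le t/2,\ t^\alpha\le N\le2t^\alpha)\ge ct^{-\alpha}\sum_{t^\alpha\le n\le2t^\alpha}P(t_n\le t/2)\ge c.$$

On this event the trap is at rest throughout $[t/2,t]$. By Lemma 2(c), it rests within distance $L$ of its maximum with conditional probability at least $cL^{\nu/2}t^{-\alpha/2}$.

If also $\operatorname{osc}(z;[t/2,t])>4L$, then (12) gives $W[z]\ge L$. Every such path therefore has $\Delta[z]\ge ct/\tau$. By (19), the remaining paths have probability at most $Ce^{-ct/\tau}$. Thus $R\asymp t^{\gamma_2}$.

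### 3.4 Target at least as fast as the traps

Choose $\tau$ so that $\rho L=t/\tau$. Then $t/\tau\asymp t^{1/(1+\beta)}$.

For all parameter values, (12) and (19) give $R\le Ct/\tau$. If $\beta\theta\le1$, Proposition 4(a) and (22) give $R\ge ct/\tau$. Together with sections 3.2 and 3.3, this establishes the exponents in Theorem 1.

These two bounds also give the last assertion of that theorem. By (3), $-\ln P_0\asymp t^\theta$. If $\theta>1/(1+\beta)$, the upper bound gives $R=o(t^\theta)$. Otherwise $\beta\theta<1$, and the lower bound gives $R\ge ct^\theta$.

For Theorem 2(ii) we use the classical small-deviation estimate [9, 18]. As $K\to\infty$, both $P(\sup_{[0,K]}|\xi|<\ell/2)$ and $P(\operatorname{osc}(\xi;[0,K])<\ell)$ equal $\exp[-(\lambda_\beta\ell^{-\beta}+o(1))K]$. For $1/(1+\beta)<\theta<1/\beta$, formula (9) is equivalent to

$$\frac\tau tR(t)\longrightarrow\int_0^1\inf_{\ell>0}\big(w(x)\ell+\lambda_\beta\ell^{-\beta}\big)\,dx.\tag{31}$$

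In this range $m\ll L^\nu\ll t^\alpha$.

**Lower bound.** Let $J$ be the block after the one containing $t_\iota$. When $J\subset[0,t]$,

$$W[z]\ge\operatorname{osc}(z;J)-2\sup_J(M-X).$$

Choose $d$ with $m\ll d\ll L^\nu$. Then $P(\iota>N-2d)\le C\sqrt d\,g(t)\to0$. By exchangeability, the $d$ waiting times after $t_\iota$ cover $J$ with probability tending to one. Lemma 2(d) now gives $\sup_J(M-X)=o(L)$ in probability. Uniformly in $z$, therefore,

$$\Delta[z]\ge\sum_jP(t_\iota\in\text{block }j-1)\,\min\big(\operatorname{osc}(z;\text{block }j),AL\big)-o(L),$$

where the sum is over blocks inside $[0,t]$. By (18) and independence of the blocks,

$$\liminf\frac\tau tR\ge-\frac1K\int_0^1\ln E\,e^{-Kw(x)\min(\operatorname{osc}(\xi;[0,K]),A)}\,dx.$$

Let $K\to\infty$ using the small-deviation estimate and Fatou's lemma, and then let $A\to\infty$. This gives the lower bound in (31).

**Upper bound.** Fix a positive continuous function $\ell(x)$ on $[0,1]$. Steer the target, and require $\sup|\xi_j|<\ell(s_j/t)/2$ and $|\xi_j(K)|<\varepsilon$ in each block. By the correlation inequality, the logarithm of the probability of this event is at least

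$$-(t/\tau)\Big[\lambda_\beta\int_0^1\ell^{-\beta}dx+o(1)\Big],$$

where the error vanishes as $t\to\infty$ and then $K\to\infty$.

On this event $|Y(u)|\le L(\ell(u/t)/2+2\varepsilon)$. Hence $W[Y]$ is at most the supremum of $L(\ell(u/t)+4\varepsilon)$ over the times $u$ with $X(u)\ge M-CL$.

Apply Lemma 2(a), with $L^\nu\ll d\ll t^\alpha$, together with Lemma 2(c) and exchangeability. They show that, with probability tending to one, all these times are within $o(t)$ of $t_\iota$. Thus

$$\Delta[Y]\le L\Big(\int_0^1w\ell\,dx+4\varepsilon+o(1)\Big).$$

Let $\varepsilon\to0$ and optimise over $\ell$. This proves (31).

Finally let $\theta<1/(1+\beta)$. We have $\operatorname{osc}z-2\operatorname{osc}X\le W[z]\le\operatorname{osc}z$ and $E\operatorname{osc}X=o(L)$. So $\Delta[z]=\operatorname{osc}z+o(L)$. Since $\operatorname{osc}z$ is at least the average of the block oscillations, both arguments apply with $w\equiv1$ and constant $\ell$. This completes the proof of Theorem 2. ∎

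### 3.5 Special cases and known results

**Finite-variance target among Lévy flights.** Take $\beta=2$, $\nu<2$, and waiting times of finite variance. With $\chi=\nu/(2\nu-1)$, Theorem 2(i) reads

$$\ln\frac{P_0(t)}{P_s(t)}\sim\frac{\Gamma(1-\chi/2)^2}{2\,\Gamma(2-\chi)\sin\pi\chi}\left[\frac{4\rho D\mu^{1/\nu}}{\pi a\sin(\pi/2\nu)}\right]^{\chi}t^{(\nu-1)/(2\nu-1)}.\tag{32}$$

For $\nu=3/2$ the correction is of order $t^{1/4}$, whereas the confinement argument of [2] gives only $O(t^{1/3})$.

The value $\nu=2$ lies outside the range of (32). Inserting it formally gives $I(2/3)\,3^{-1/2}(32\rho^2D^2t/D_B)^{1/3}$, with $D_B=a^2/\mu$. Apart from the factor $I(2/3)<1$, this is the variational estimate of Anton and Bray [6] for $D\ll D_B$.

**Subdiffusive traps.** For $\beta=\nu=2$, the threshold in Theorem 1 is $\alpha=2/3$. Below it, (9) gives $3(\pi^2\rho^2Dt/4)^{1/3}$. Both agree with [8]. For $2/3<\alpha<1$, (9) supplies the next term, which is smaller than the confinement bound by the factor $I(2/3)$.

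**Stopped traps.** For $\beta=2$ and $\alpha<1$, the exponent $\gamma_2$ dominates exactly when $1<\nu<1+2\alpha-\sqrt{1+2\alpha^2}$. This range is nonempty for $\alpha>1/\sqrt2$.

**Targets with long waiting times.** Equations (11) and (12) hold for any independent target. A CTRW target whose own waiting times have a power-law tail stays at rest up to time $t$ with a power-law probability. For such a target, $0\le R(t)\le C\ln t$.

## 4. Conclusion

The question raised in [1] has a sharp answer for Lévy targets, including CTRWs with exponential waiting times. The immobile-target decay persists precisely when $\alpha/\nu>1/(1+\beta)$. We have also found the order of the correction caused by the target's motion and, in three parameter regions, its amplitude. The amplitudes depend on the jump and waiting-time laws only through the constants in (2) and (4).

Several problems remain. On the lines $\theta=1/\beta$ and $\theta=1/(1+\beta)$, and in the regime of section 3.3, we have matching orders but no amplitude. Waiting times with finite mean and infinite variance are not fully covered when $\beta\theta>1$ and $\gamma_2\ge\gamma_1$. Finally, the reduction (10) uses the ordering of the line, so higher dimensions need a different method.
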